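\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{corol}[thm]{Corollary}

\newcommand{\TAR}{\mathrm{TAR}}
\newcommand{\tar}{\leftrightarrow}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bs}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Independent Set Reconfiguration in $P_5$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{TAR-Reachability} problem asks whether one independent set of a graph can be turned into another by single vertex additions and removals, passing only through independent sets of size at least $k$. Bonsma proved that for $P_4$-free graphs the problem is solvable in polynomial time, and that short reconfiguration sequences exist. We extend both results to $P_5$-free graphs: reachability can be decided in polynomial time, and for positive instances a sequence of length at most $6n^4$ can be constructed. The same holds for token jumping, which answers a question of Bartier, Bousquet and M\"uhlenthaler. More generally, time $2^pn^{O(1)}$ suffices if every prime quotient in the modular decomposition is $P_5$-free or has at most $p$ vertices.

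We also prove that $P_6$-free graphs can require sequences of length $2^{\Omega(\sqrt n)}$, and that the problem is PSPACE-complete for $P_7$-free graphs. Hence $P_t$-free graphs admit sequences of polynomial length if and only if $t\le 5$, and the complexity of the decision problem is determined for every $t\ne 6$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a reconfiguration problem, the feasible solutions of an instance are the vertices of a \emph{solution graph}, in which two solutions are adjacent if they differ by an elementary change. The basic questions are whether two given solutions lie in the same component, and how far apart they can be if they do. See~\cite{Nis18} for a survey.

For independent sets, whose vertices are thought of as carrying \emph{tokens}, three elementary changes are standard. Under \emph{token addition and removal (TAR)}, one token is added or removed, and at least $k$ tokens must be present at all times. Under \emph{token jumping (TJ)}, one token moves to an arbitrary vertex, and under \emph{token sliding (TS)} it moves along an edge. The TJ rule is a special case of the TAR rule~\cite{KMM12}. Reachability is PSPACE-complete under each of the rules~\cite{HD05,IDH11,KMM12}, even for graphs of bounded bandwidth~\cite{Wro18}.

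Under TAR and TJ, polynomial time algorithms are known for even-hole-free graphs~\cite{KMM12}, claw-free graphs~\cite{BKW14} and graphs of bounded Dilworth number~\cite{Ism26}. Bonsma~\cite{Bon14} gave an $O(n^2)$ algorithm for cographs, that is, for graphs without an induced path $P_4$ on four vertices. He also showed that $4n-2k$ steps suffice in cographs, and extended the algorithm to graphs built by unions and joins from suitable base graphs. Bonamy and Bousquet~\cite{BB14} reduced the running time for cographs to linear. Belmonte, Hanaka, Lampis, Ono and Otachi~\cite{BHLOO20} generalized the algorithm to graphs of modular-width $p$, with running time $2^pn^{O(1)}$.

These results on cographs and their generalizations rely on modules. They do not apply to $P_5$-free graphs, which can be arbitrarily large without having a nontrivial module. Bartier, Bousquet and M\"uhlenthaler~\cite{BBM24} showed that for connected $H$, reachability in $H$-free graphs is PSPACE-complete unless $H$ is a path or a (subdivided) claw. They asked whether there is a polynomial time algorithm for $P_5$-free graphs, and proposed maximum independent sets as a first case. Under TS the problem is PSPACE-complete already for split graphs~\cite{BKLMOS21}, which are $P_5$-free, so the general question concerns TJ and TAR. For these two rules we know of no earlier algorithm or hardness result for $P_t$-free graphs with $t\ge5$.

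\paragraph{New results and techniques}
We show that TAR- and TJ-Reachability can be solved in polynomial time for $P_5$-free graphs, and that the components of the solution graph have diameter $O(n^4)$. Since TS and TJ coincide on maximum independent sets, this also settles the first case proposed in~\cite{BBM24}. We then extend the algorithm to graphs whose prime quotients are $P_5$-free or small, which includes the result of~\cite{BHLOO20} for TAR and TJ. Finally, we prove lower bounds for $P_6$-free and $P_7$-free graphs. The resulting picture for $P_t$-free graphs, under both TAR and TJ, is as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & reachability & diameter of components\\ \hline
$t\le 4$ & linear time \cite{BB14} & $O(n)$ \cite{Bon14}\\
$t=5$ & polynomial time (new) & $O(n^4)$ (new)\\
$t=6$ & open & can be $2^{\Omega(\sqrt n)}$ (new)\\
$t\ge7$ & PSPACE-complete (new) & can be $2^{\Omega(\sqrt n)}$ (new)
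\end{tabular}
\end{center}

Our algorithm does not use a fixed decomposition of the graph. We single out the maximal independent sets that cannot be improved in two separated places, and call them \emph{tame}. A $P_5$-free graph with $m$ edges has at most $2m+1$ tame sets, and from a tame set, the best reachable set can be reached through tame sets only. A set that is not tame yields a separator, along which the problem falls apart.

Several ideas come from earlier work. Replaying a sequence backwards while part of the configuration is held fixed is the technique behind the module lemmas of~\cite{Bon14}. Moving both input sets to a best set of their component is the strategy of~\cite{BB14}, and replacing a module by one of its independent sets is used in~\cite{BB14,BHLOO20}. The bound on tame sets is an analogue of Farber's quadratic bound on the number of maximal independent sets of a $2K_2$-free graph~\cite{Far89}. We use the maximum weight independent set algorithm of Lokshtanov, Vatshelle and Villanger~\cite{LVV14} as a subroutine. It dominates our running time, so for cographs the earlier algorithms are much faster.

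Section~\ref{sec:prelim} contains definitions, and Section~\ref{sec:outline} an example and the statements of the main theorems. These are proved in Sections~\ref{sec:sep}--\ref{sec:summary}. Section~\ref{sec:classes} treats larger graph classes, Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Graphs}
Throughout, $G$ is a graph with vertex set $V$, with $n$ vertices, $m$ edges and independence number $\alpha$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. We identify components with their vertex sets. Two vertex sets are \emph{separated} if they are disjoint and no edge joins them. A vertex is \emph{complete} to $X$ if it is adjacent to every vertex of $X$.

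To \emph{blow up} a graph is to replace each vertex by a nonempty independent set of copies with the same neighbors. For $t\ge4$, no two vertices of $P_t$ have the same neighborhood, so an induced $P_t$ uses at most one copy of each vertex. Thus blow-ups of $P_t$-free graphs are $P_t$-free.

\paragraph{Token addition and removal}
Let $k$ be an integer, possibly negative. The graph $\TAR_k(G)$ has the independent sets of size at least $k$ as vertices, and two of them are adjacent if they differ in exactly one vertex. A \emph{$k$-TAR-sequence} is a sequence of such sets in which consecutive sets are equal or adjacent; its \emph{length} is the number of steps. We write $I\tar_k J$, and call $J$ \emph{reachable} from $I$, if there is a $k$-TAR-sequence from $I$ to $J$. Our results carry over to token jumping by the next lemma.

\begin{lem}[\cite{KMM12}]
\label{lem:TJ}
Let $I$ and $J$ be independent sets of size $k+1$. Then $I$ can be transformed into $J$ by at most $r$ token jumps if and only if there is a $k$-TAR-sequence from $I$ to $J$ of length at most $2r$.
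\end{lem}

It is convenient to allow larger steps. A \emph{$k$-walk} is a sequence $S_0,\ldots,S_r$ of independent sets of size at least $k$ with $|S_{i-1}\cap S_i|\ge k$ for $1\le i\le r$. Every $k$-TAR-sequence is a $k$-walk. Conversely, a step of a $k$-walk can be carried out by first removing $S_{i-1}\bs S_i$ and then adding $S_i\bs S_{i-1}$. This shows:

\begin{propo}
\label{propo:walk}
$I\tar_k J$ if and only if there is a $k$-walk from $I$ to $J$. A $k$-walk with $r$ steps yields a $k$-TAR-sequence of length at most $2\alpha r$.
\end{propo}

\paragraph{Weights}
Weights serve to break ties between sets of equal size. A function $w$ from $V$ to the positive integers is \emph{admissible} if distinct vertex sets have distinct total weights, and $|X|>|Y|$ implies $w(X)>w(Y)$. We call $X$ \emph{heavier} than $Y$ if $w(X)>w(Y)$; in that case $|X|\ge|Y|$. For $X\subseteq V$, let $\opt(X)$ be the heaviest independent subset of $X$. It is unique, and it is a maximum independent set of $G[X]$. In $P_5$-free graphs it can be computed efficiently:

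\begin{thm}[\cite{LVV14}]
\label{thm:LVV}
Given a $P_5$-free graph with nonnegative vertex weights, an independent set of maximum weight can be found in polynomial time.
\end{thm}

For an integer $s\ge0$, an independent set $I$ is \emph{$s$-improvable in $G$} if $I\tar_{|I|-s}X$ holds for some set $X$ heavier than $I$.

\section{Example and Proof Outline}
\label{sec:outline}

\paragraph{Example}
Let $D$ and $B$ be separated copies of $K_{2,3}$, with sides $D_2,D_3$ and $B_2,B_3$, where the index gives the size. Add a vertex $u$ with neighborhood $D_3\cup B$. This graph is $P_5$-free, but not a cograph. Consider the $2$-walk
\[
D_2\cup\{u\},\quad D_2\cup B_2,\quad D_3\cup B_2,\quad D_3\cup B_3 .
\]
Its second set makes the worse choice both in $D$ and in $B$. Independent choices of this kind are why there can be exponentially many maximal independent sets. However, the second set can be avoided. As long as $u$ carries a token, $B$ is empty, so when $u$ is released we may as well fill $B$ optimally. This gives the walk $D_2\cup\{u\}$, $D_2\cup B_3$, $D_3\cup B_3$.

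\paragraph{Proof outline and definitions}
The following notions capture this situation. They refer to a fixed admissible weight function.

\begin{defi}
A \emph{full pair} of $G$ is a pair $(D,B)$ of separated connected sets with $N(D)=N(B)$. An independent set $S$ is \emph{doubly suboptimal} at $(D,B)$ if
\[
S\cap N(D)=\emptyset,\qquad S\cap D\ne\opt(D),\qquad S\cap B\ne\opt(B).
\]
A maximal independent set is \emph{tame} if it is not doubly suboptimal at any full pair.
\end{defi}

\begin{defi}
For every ordered pair $(a,b)$ of adjacent vertices, let
\[
C_{ab}=\opt\bigl(V\bs N[\{a,b\}]\bigr),\qquad
S_{ab}=C_{ab}\cup\{a\}\cup\opt\bigl(V\bs N[C_{ab}\cup\{a\}]\bigr).
\]
Let $\FF(G)$ consist of $\opt(V)$ and all sets $S_{ab}$.
\end{defi}

So $S_{ab}$ is the heaviest independent set that contains $C_{ab}\cup\{a\}$, and $|\FF(G)|\le 2m+1$. Our structural result, proved in Section~\ref{sec:tame}, is the following.

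\begin{thm}
\label{thm:structure}
Let $G$ be a $P_5$-free graph with admissible weights, and let $S$ be a tame set.
\begin{enumerate}
\item $S\in\FF(G)$.
\item Let $k\le|S|$, and let $Q$ be the heaviest set with $S\tar_k Q$. Then there is a $k$-walk from $S$ to $Q$ that consists of tame sets.
\end{enumerate}
\end{thm}

Hence a search in $\FF(G)$ decides whether a tame set is improvable. If a set is doubly suboptimal at $(D,B)$, we show that $N(D)$ is not needed to improve it, so we can recurse on the components of $G-N(D)$. Repeating such improvements, with weights chosen anew each time, gives our main result in Section~\ref{sec:summary}.

\begin{thm}
\label{thm:main}
Let $G$ be a $P_5$-free graph, and let $I$ and $J$ be independent sets of size at least $k$. In polynomial time one can decide whether $I\tar_kJ$, and if so, construct a $k$-TAR-sequence from $I$ to $J$ of length at most $3\alpha(4\alpha m+1)\le 6n^4$. A largest set reachable from $I$ can also be found in polynomial time.
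\end{thm}

\section{Separator Lemmas}
\label{sec:sep}

In this section and the next, $G$ is $P_5$-free and has admissible weights. All statements about a full pair $(D,B)$ also hold with $D$ and $B$ exchanged. We say that an independent set $S$ \emph{conforms to $D$} if $S\cap D\subseteq\opt(D)$. The first part of the next lemma is a standard observation on separators in $P_5$-free graphs.

\begin{lem}
\label{lem:complete}
Let $(D,B)$ be a full pair. Every vertex of $N(D)$ is complete to $D$ or to $B$. Consequently, an independent set that is not doubly suboptimal at $(D,B)$ conforms to $D$ or to $B$.
\end{lem}

\begin{proof}
Suppose that $u\in N(D)$ is complete to neither set. As $D$ is connected, it contains an edge $dd'$ such that $u$ is adjacent to $d$ but not to $d'$. Similarly, $B$ contains such an edge $bb'$. Then $d',d,u,b,b'$ is an induced $P_5$, a contradiction.

Now let $S$ be an independent set that is not doubly suboptimal at $(D,B)$. If $S$ meets $N(D)$, then $S\cap D$ or $S\cap B$ is empty by the first part. Otherwise $S\cap D=\opt(D)$ or $S\cap B=\opt(B)$.
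\end{proof}

For an independent set $S$ that is disjoint from $N(D)$, we write
\[
S^D=(S\bs D)\cup\opt(D),\qquad S^{DB}=(S^D)^B=(S^B)^D.
\]
These are again independent sets disjoint from $N(D)$, and $S^D$ is heavier than $S$ unless $S\cap D=\opt(D)$.

\begin{lem}
\label{lem:exchange}
Let $(D,B)$ be a full pair, and let $S$ and $T$ be independent sets with $S\cap N(D)=\emptyset$.
\begin{enumerate}
\item[(a)] If $T\cap N(D)=\emptyset$, then $|S^D\cap T^D|\ge|S\cap T|$.
\item[(b)] If $T$ conforms to $D$, then $S\cap T\subseteq S^D$.
\item[(c)] If $T$ conforms to $D$, then $|S^B\cap S^{DB}|\ge|S\cap T|$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (a) holds because $|S\cap T\cap D|\le|\opt(D)|$, and (b) is immediate from the definitions. For (c), note that $S\cap T\subseteq S\cap S^D$ by (b). Now apply (a) to the sets $S$ and $S^D$, with $B$ in the role of $D$.
\end{proof}

The next lemma provides the recursion step of our algorithm.

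\begin{lem}
\label{lem:split}
Let $I$ be doubly suboptimal at $(D,B)$. Then $I$ is $s$-improvable in $G$ if and only if $G-N(D)$ has a component $H$ such that $I\cap H$ is $s$-improvable in $G[H]$.
\end{lem}

\begin{proof}
Let $k=|I|-s$. A sequence that improves $I\cap H$ in $G[H]$ becomes a $k$-TAR-sequence that improves $I$ when $I\bs H$ is added to all of its sets.

For the converse, let $I=S_0,\ldots,S_r$ be a $k$-walk to a heavier set. We first show that $N(D)$ can be avoided. Suppose that some set of the walk meets $N(D)$, and let $S_j$ be the first one, so $j\ge1$. By Lemma~\ref{lem:complete} and symmetry, we may assume that $S_j\cap D=\emptyset$. Then $S_{j-1}\cap S_j\subseteq S_{j-1}\cap S_{j-1}^D$. Together with Lemma~\ref{lem:exchange}(a), this shows that
\[
S_0,\ldots,S_{j-1},\;S_{j-1}^D,\ldots,S_0^D
\]
is a $k$-walk in $G-N(D)$. Its last set $I^D$ is heavier than $I$.

So in any case there is a $k$-TAR-sequence $I=X_0,X_1,\ldots$ in $G-N(D)$ that leads to a heavier set. Let $j$ be the first index such that $X_j\cap H$ is heavier than $I\cap H$ for some component $H$. For $i<j$ and every component $H'$ we have $|X_i\cap H'|\le|I\cap H'|$, and therefore
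\[
|X_i\cap H|\ge k-|I\bs H|=|I\cap H|-s .
\]
Also $|X_j\cap H|\ge|I\cap H|$. So the sequence $X_0\cap H,\ldots,X_j\cap H$ shows that $I\cap H$ is $s$-improvable in $G[H]$.
\end{proof}

There can be exponentially many full pairs, but a small family of them will suffice. For an edge $ab$ and a component $D$ of $G-N[\{a,b\}]$, let $B$ be the component of $G-N[D]$ that contains $a$ and $b$. We call $(D,B)$ an \emph{edge pair} of $ab$. There are at most $nm$ edge pairs.

\begin{lem}
\label{lem:edgepair}
Every edge pair $(D,B)$ of an edge $ab$ is a full pair. If an independent set $S$ contains $a$ and a vertex of $D$, then $S\cap N(D)=\emptyset$.
\end{lem}

\begin{proof}
By construction, $D$ and $B$ are connected and separated, and $N(B)\subseteq N(D)$. Every vertex of $N(D)$ is adjacent to $a$ or $b$, so $N(D)\subseteq N(B)$. A vertex of $S\cap N(D)$ would be complete to neither $D$ nor $B$, contradicting Lemma~\ref{lem:complete}.
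\end{proof}

\section{Tame Independent Sets}
\label{sec:tame}

\subsection{Recognizing Tame Sets}

Let $S$ be a maximal independent set. A \emph{defect} of $S$ is a connected set $K$ such that the symmetric difference $S\sd K$ is independent and heavier than $S$. We will use the following facts.
\begin{itemize}
\item[(D1)] If $K$ is a defect, then $K\bs S$ is nonempty and independent, so $G[K]$ is bipartite. All neighbors in $S$ of a vertex of $K\bs S$ belong to $K$. Since $S$ is maximal, it follows that $K\cap S\ne\emptyset$.
\item[(D2)] If $T$ is an independent set heavier than $S$, then some component of $G[S\sd T]$ is a defect. Indeed, $S\sd K$ is independent for every component $K$, and the changes in weight add up to $w(T)-w(S)>0$.
\item[(D3)] If $S\cap N(D)=\emptyset$, then $D$ contains a defect if and only if $S\cap D\ne\opt(D)$. Indeed, for a defect $K\subseteq D$, the set $(S\sd K)\cap D$ is heavier than $S\cap D$. For the other direction, apply (D2) to $T=(S\bs D)\cup\opt(D)$.
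\end{itemize}

\begin{lem}
\label{lem:recognize}
For a maximal independent set $S$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is not tame.
\item[(ii)] $S$ has two separated defects.
\item[(iii)] $S$ is doubly suboptimal at some edge pair.
\end{enumerate}
\end{lem}

\begin{proof}
By (D3), (i) implies (ii), and by Lemma~\ref{lem:edgepair}, (iii) implies (i). Now let $K$ and $K'$ be separated defects. By (D1), $K$ contains an edge $ab$ with $a\in S$. The set $K'$ lies in a component $D$ of $G-N[\{a,b\}]$; let $(D,B)$ be the corresponding edge pair. Since $K'$ meets $S$, Lemma~\ref{lem:edgepair} gives $S\cap N(D)=\emptyset$.

Suppose that $K$ contains a vertex $u\in N(D)$. Then $u$ is not complete to $D$, as it has no neighbor in $K'$. It is not complete to $B$ either, as $u,a,b$ would form a triangle in $G[K]$. This contradicts Lemma~\ref{lem:complete}. So the connected set $K$ meets $B$ and avoids $N(B)$, which means that $K\subseteq B$. By (D3), $S$ is doubly suboptimal at $(D,B)$.
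\end{proof}

\subsection{Listing Tame Sets}

\begin{proof}[Proof of Theorem~\ref{thm:structure}, part 1]
Let $S\ne\opt(V)$ be tame. By (D2), $S$ has a defect. Choose a defect $K$ that minimizes $|K\cap S|$, and let $A=K\cap S$. Thus
\begin{equation}
\label{eq:min}
\text{no defect $K'$ has $K'\cap S\subsetneq A$.}
\end{equation}
For a vertex $y\notin S$, let $T(y)$ be the set of its neighbors in $S$, which is nonempty. By (D1), $T(y)\subseteq A$ for all $y\in K\bs S$.

Choose any $b_0\in K\bs S$. Extend it for as long as possible to a sequence $b_0,b_1,\ldots,b_r$ of vertices outside $S$ such that, for each $i<r$,
\[
\text{$b_{i+1}$ is not adjacent to $b_i$,}\qquad\text{and}\qquad T(b_{i+1})\subsetneq T(b_i).
\]
Let $b=b_r$ and choose $a\in T(b)$. Then $a\in T(b_i)\subseteq A$ for all $i$, and $S\cap N[\{a,b\}]=T(b)$. We will show that $S=S_{ab}$.

\medskip\noindent
\emph{Claim: $S\cap D=\opt(D)$ for every component $D$ of $G-N[\{a,b\}]$.}
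\medskip

Let $(D,B)$ be the edge pair of $ab$. Suppose first that $S\cap D=\emptyset$, and take $y\in D$. Then $y$ is not adjacent to $a$ or $b$, and $T(y)\subseteq S\cap N[\{a,b\}]=T(b)$. So $T(y)\subsetneq T(b)$, and the sequence could be extended by $y$. Hence $S$ meets $D$, and Lemma~\ref{lem:edgepair} gives $S\cap N(D)=\emptyset$.

Suppose that $S\cap D\ne\opt(D)$. By (D3), $D$ contains a defect $K'$. If a vertex $u\in N(D)$ with $T(u)\subseteq A$ were complete to $D$, we would have $K'\cap S\subseteq A\bs\{a\}$, contradicting~\eqref{eq:min}. So by Lemma~\ref{lem:complete},
\begin{equation}
\label{eq:toB}
\text{every $u\in N(B)$ with $T(u)\subseteq A$ is complete to $B$.}
\end{equation}
Each $b_i$ is adjacent to $a\in B$, so it lies in $N[B]$. If $b_{i+1}\in B$, then $b_i$ is not complete to $B$, and~\eqref{eq:toB} shows that $b_i\in B$. Since $b_r\in B$, it follows that $b_0\in B$.

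Now consider a vertex $u\in K\cap N(B)$. It is not in $S$, so $T(u)\subseteq A$, and it is not adjacent to $b_0$ because $K\bs S$ is independent. This contradicts~\eqref{eq:toB}, so no such vertex exists. As $K$ is connected and contains $b_0$, we obtain $K\subseteq B$. But then $K$ and $K'$ are separated defects of the tame set $S$, contradicting Lemma~\ref{lem:recognize}. This proves the claim.

\medskip
By the claim, $S=C_{ab}\cup T(b)$. In particular, $S$ contains $C_{ab}\cup\{a\}$. If $S\ne S_{ab}$, then $S_{ab}$ is heavier than $S$, and (D2) gives a defect $K'$ with
\[
K'\cap S\subseteq S\bs S_{ab}\subseteq T(b)\bs\{a\}\subsetneq A .
\]
This contradicts~\eqref{eq:min}, so $S=S_{ab}$.
\end{proof}

\subsection{Walks Through Tame Sets}

\begin{proof}[Proof of Theorem~\ref{thm:structure}, part 2]
List all independent sets of $G$ by increasing weight. The \emph{profile} of a walk is the vector that records, in this order, how often each of them occurs in the walk. The lexicographic order on these vectors is a well-order. So we can choose a $k$-walk $S=S_0,\ldots,S_r=Q$ with lexicographically smallest profile. It has the following property.
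\begin{itemize}
\item[$(*)$] No $k$-walk from $S$ to $Q$ is obtained by replacing a nonempty segment of this walk by sets that are each heavier than some set of the segment.
\end{itemize}
Indeed, such a replacement lowers the count of the lightest set of the segment, and leaves the counts of all lighter sets unchanged.

All sets of the walk are maximal independent sets. For $S_0$ this holds by assumption, and for $S_r$ by the choice of $Q$. Any other set could otherwise be replaced by a proper superset, contradicting $(*)$.

Suppose that some set of the walk is doubly suboptimal at a full pair $(D,B)$. Let $S_i,\ldots,S_j$ be a maximal segment of sets that are doubly suboptimal at this pair. Then $i\ge1$, since $S$ is tame. By Lemma~\ref{lem:complete} and symmetry, we may assume that $S_{i-1}$ conforms to $D$. By Lemma~\ref{lem:exchange}(a) and (b),
\[
S_{i-1},\;S_i^D,\ldots,S_j^D
\]
is a $k$-walk. If $j=r$, then $Q^D$ is reachable from $S$ and heavier than $Q$, which is impossible. So $j<r$, and $S_{j+1}$ conforms to $D$ or to $B$.

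If $S_{j+1}$ conforms to $D$, then by Lemma~\ref{lem:exchange}(b) we can replace the segment by $S_i^D,\ldots,S_j^D$. This contradicts $(*)$.

If $S_{j+1}$ conforms to $B$, we traverse the segment forwards, backwards, and forwards again:
\[
S_{i-1},\quad S_i^D,\ldots,S_j^D,\quad S_j^{DB},\ldots,S_i^{DB},\quad S_i^B,\ldots,S_j^B,\quad S_{j+1}.
\]
We check that this is a $k$-walk. The first and last steps are valid by Lemma~\ref{lem:exchange}(b), and the steps within the three blocks by Lemma~\ref{lem:exchange}(a). For the two remaining steps, Lemma~\ref{lem:exchange}(c) gives
\[
|S_j^D\cap S_j^{DB}|\ge|S_j\cap S_{j+1}|\ge k
\qquad\text{and}\qquad
|S_i^{DB}\cap S_i^B|\ge|S_i\cap S_{i-1}|\ge k .
\]
For $i\le h\le j$, each of $S_h^D$, $S_h^{DB}$ and $S_h^B$ is heavier than $S_h$. This again contradicts $(*)$. We conclude that all sets of the walk are tame.
\end{proof}

\section{Algorithm Summary and Main Theorem}
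\label{sec:summary}

An \emph{improvement query} for $G$ consists of an admissible weight function, an independent set $I$ and an integer $k\le|I|$. The answer is a $k$-TAR-sequence from $I$ to a heavier set, or the statement that there is none.

\begin{lem}
\label{lem:improve}
For $P_5$-free graphs, improvement queries can be answered in polynomial time, using sequences of length at most $4\alpha m+1$.
\end{lem}

\begin{proof}
If $I$ is not maximal, we add a vertex. Otherwise let $s=|I|-k$, and apply the following procedure to $H=V$. It is only called for sets $H$ such that $I\cap H$ is a maximal independent set of $G[H]$, and it decides whether $I\cap H$ is $s$-improvable in $G[H]$.
\begin{enumerate}
\item Test whether $I\cap H$ is doubly suboptimal at some edge pair $(D,B)$ of $G[H]$. If so, call the procedure for every component of $G[H]-N(D)$, and answer yes if one of these calls does.
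\item Otherwise, form the graph whose vertices are the members of $\FF(G[H])$ of size at least $|I\cap H|-s$, two of them being adjacent if they share at least $|I\cap H|-s$ vertices. Answer yes if this graph has a path from $I\cap H$ to a heavier set.
\end{enumerate}
In Step~1 the deleted vertices are not in $I$, so $I$ restricts to a maximal independent set of every component. This step is correct by Lemma~\ref{lem:split}. In Step~2 the set $I\cap H$ is tame in $G[H]$ by Lemma~\ref{lem:recognize}, so this step is correct by Theorem~\ref{thm:structure} and Proposition~\ref{propo:walk}.

Step~1 recurses on at least two disjoint nonempty subsets of $H$, so there are fewer than $2n$ calls in total. Each call takes polynomial time by Theorem~\ref{thm:LVV}. A path found in Step~2 has at most $2m$ edges, and so yields a TAR-sequence of length at most $4\alpha m$ in $G[H]$. The set $I\bs H$ is separated from $H$, and adding it to all sets gives the required sequence in $G$.
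\end{proof}

With fixed weights, it is not clear that a polynomial number of improvements suffices. We therefore adapt the weights to the current set. The next lemma holds for all graphs.

\begin{lem}
\label{lem:queries}
Let $I$ and $J$ be independent sets of size at least $k$ in a graph $G$. Using at most $3\alpha+3$ improvement queries with weights of $O(n)$ bits, and polynomial additional time, one can find a largest set reachable from $I$ and decide whether $I\tar_kJ$. If so, a $k$-TAR-sequence from $I$ to $J$ is obtained by concatenating at most $3\alpha$ of the returned sequences or their reversals.
\end{lem}

\begin{proof}
Write $V=\{v_1,\ldots,v_n\}$. For a \emph{target} $P\subseteq V$ and a current independent set $X$, define
\[
w(v_i)=2^n\Bigl((n+1)^2+(n+1)\,[v_i\in P]+[v_i\in X]\Bigr)+2^{i-1},
\]
where a bracket equals $1$ if its condition holds and $0$ otherwise. This function is admissible. It compares sets $Y$ first by $|Y|$, then by $|Y\cap P|$, and then by $|Y\cap X|$. Among the sets of size $|X|$, the last quantity is maximized only by $X$. Hence $Y$ is heavier than $X$ if and only if the pair $(|Y|,|Y\cap P|)$ is lexicographically larger than $(|X|,|X\cap P|)$.

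To \emph{climb} from a set with target $P$, we repeatedly query the current set $X$ with these weights and move to the set that is returned, until a query fails. The final set maximizes $(|Y|,|Y\cap P|)$ lexicographically within its component of $\TAR_k(G)$.

First climb from $I$ and from $J$ with target $\emptyset$. Every successful query increases the size, so each climb has at most $\alpha$ of them. The resulting sets $I^*$ and $J^*$ have maximum size in their components. Then climb from $I^*$ with target $J^*$. Now the size cannot increase, so every successful query increases $|X\cap J^*|$, and again there are at most $\alpha$ of them. If $I\tar_kJ$, then $J^*$ is the unique maximizer in the component, so the last climb ends at $J^*$. Conversely, if it ends at $J^*$, then the three climbs connect $I$ to $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:improve} and~\ref{lem:queries}. The bound $3\alpha(4\alpha m+1)\le6n^4$ follows from $\alpha\le n$ and $m\le n(n-1)/2$.
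\end{proof}

Together with Lemma~\ref{lem:TJ}, this answers the question from~\cite{BBM24}:

\begin{corol}
TJ-Reachability can be decided in polynomial time for $P_5$-free graphs, and positive instances need at most $3n^4$ token jumps.
\end{corol}

\section{Graph Classes}
\label{sec:classes}

A \emph{module} is a set $M\subseteq V$ such that every vertex of $N(M)$ is complete to $M$. The \emph{quotient} of a partition of $V$ into modules is the graph obtained by keeping one vertex of each module. Every graph on at least two vertices has a canonical partition into at least two modules whose quotient is complete, edgeless or prime (that is, without nontrivial modules). Applying this recursively gives the \emph{modular decomposition}, a tree with fewer than $2n$ nodes that can be computed in polynomial time~\cite{MS99}.

Let $\GG_p$ be the class of graphs for which every quotient in this tree is $P_5$-free or has at most $p$ vertices. It contains all $P_5$-free graphs and all graphs of modular-width at most $p$, and it is closed under disjoint union and complete join.

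\begin{thm}
\label{thm:classes}
For $G\in\GG_p$, one can decide TAR- and TJ-Reachability, and find a largest reachable set, in time $2^pn^{O(1)}$.
\end{thm}

The following lemma holds for every graph with admissible weights. It adapts the module replacement of~\cite{BHLOO20} to improvement queries.

\begin{lem}
\label{lem:module}
Let $M_1,\ldots,M_c$ be a partition of $V$ into modules, and let $I$ be $s$-improvable in $G$, with $k=|I|-s$. Put $A_i=I\cap M_i$ if this set is nonempty, and $A_i=\opt(M_i)$ otherwise. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some nonempty set $I\cap M_i$ is $s$-improvable in $G[M_i]$.
\item[(b)] There is a $k$-walk from $I$ to a heavier set, in which every set is a union of sets $A_i$, and consecutive sets differ in at most one $A_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I=X_0,\ldots,X_r$ be a $k$-TAR-sequence to a heavier set. Let $Y_j$ be the union of the sets $A_i$ with $X_j\cap M_i\ne\emptyset$. This is an independent set, and $Y_0=I$. Let $h$ be the largest index such that $w(X_j\cap M_i)\le w(A_i)$ for all $i$ and all $j\le h$. For $j\le h$ we then have $w(Y_j)\ge w(X_j)$, and so $|Y_j|\ge k$. Consecutive sets $Y_j$ differ in at most one $A_i$, so $Y_0,\ldots,Y_h$ is a $k$-walk. If one of its sets is heavier than $I$, then (b) holds.

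Otherwise $h<r$, and $|Y_j|\le|I|$ for all $j\le h$. For some $i$, the set $X_{h+1}\cap M_i$ is heavier than $A_i$. Hence $A_i\ne\opt(M_i)$, so $A_i=I\cap M_i\ne\emptyset$. Whenever $j\le h$ and $X_j$ meets $M_i$, we have
\begin{equation}
\label{eq:outside}
|X_j\bs M_i|\le|Y_j|-|A_i|\le|I|-|A_i|,
\end{equation}
and thus $|X_j\cap M_i|\ge|A_i|-s$. If some $X_j$ with $j\le h$ misses $M_i$, consider the first one. It equals $X_{j-1}\bs M_i$, so~\eqref{eq:outside} gives $k\le|I|-|A_i|$, that is, $|A_i|-s\le0$. In both cases $X_0\cap M_i,\ldots,X_{h+1}\cap M_i$ is an $(|A_i|-s)$-TAR-sequence, and (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By Lemmas~\ref{lem:queries} and~\ref{lem:TJ}, it suffices to answer improvement queries in the stated time. We first compute $\opt(M)$ for all modules $M$ of the decomposition, bottom up. At each node this is a maximum weight independent set problem in the quotient, which we solve by Theorem~\ref{thm:LVV} or by exhaustive search.

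A query for a single vertex is trivial. Otherwise let $M_1,\ldots,M_c$ be the canonical partition. We test condition (a) of Lemma~\ref{lem:module} recursively. If $I$ meets $M_i$, then $I\bs M_i$ is separated from $M_i$, so an improvement in $G[M_i]$ gives one in $G$. If (a) fails, then $I$ is improvable in $G$ if and only if it is improvable in $G'=G[A_1\cup\dots\cup A_c]$, which is a blow-up of the quotient. If the quotient is $P_5$-free, then so is $G'$, and Lemma~\ref{lem:improve} applies. Otherwise $c\le p$, and we search for a walk as in (b) among the at most $2^p$ unions of sets $A_i$. Every node of the decomposition is visited at most once.
\end{proof}

The framework of~\cite{Bon14} requires two things of a base graph: that reachability can be decided, and that the size of a largest reachable set can be computed. Theorem~\ref{thm:classes} provides both. So for fixed $p$, the graphs of $\GG_p$ can be used as base graphs in that framework, alongside chordal graphs.

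\section{Lower Bounds for Longer Induced Paths}
\label{sec:lower}

Both lower bounds use the same construction. A \emph{switching system} has bits numbered $1,\ldots,N$ and a set of rules. A \emph{rule} is a pair $\rho=(i,\beta)$, where $\beta$ is a partial assignment that fixes every bit $j<i$, does not fix bit $i$, and may fix some bits $j>i$. In any assignment $x\in\{0,1\}^N$ that agrees with $\beta$, the rule allows bit $i$ to be flipped, in either direction. We have a \emph{prefix system} if no rule $(i,\beta)$ fixes a bit $j>i$.

The graph of a switching system is defined as follows.
\begin{itemize}
\item For each bit $i$, take two independent sets $X_i^0$ and $X_i^1$ of size $i$, with all edges between them.
\item For each rule $\rho=(i,\beta)$, take an independent set $Y_\rho$ of size $i$. Add all edges between $Y_\rho$ and $X_j^{1-\beta(j)}$ for every bit $j$ fixed by $\beta$.
\item For distinct rules $\rho$ and $\rho'$, add all edges between $Y_\rho$ and $Y_{\rho'}$.
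\end{itemize}
Let $k=N(N+1)/2$. An assignment $x$ is represented by the independent set $I_x=\bigcup_iX_i^{x_i}$, which has size $k$.

\begin{lem}
\label{lem:free}
The graph of a switching system is $P_7$-free. For a prefix system it is $P_6$-free.
\end{lem}

\begin{proof}
The graph is a blow-up of the graph that has one vertex for each set $X_i^c$ and $Y_\rho$, so it suffices to consider the latter. There the rule vertices form a clique, and the other vertices induce a matching. An induced path contains at most two rule vertices, and if it contains two, they are consecutive. Deleting them leaves at most two subpaths, each with at most two vertices. So the path has at most six vertices.

An induced $P_6$ must consist of the two vertices of a bit $j$, then two rules $\rho$ and $\rho'$, and then the two vertices of a bit $j'$. Then $\rho$ fixes $j$ but not $j'$, and $\rho'$ fixes $j'$ but not $j$. In a prefix system this is impossible, since the sets of fixed bits are nested.
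\end{proof}

\begin{lem}
\label{lem:simulate}
$I_x\tar_kI_y$ if and only if the rules can transform $x$ into $y$. A $k$-TAR-sequence from $I_x$ to $I_y$ of length $\ell$ yields a transformation with at most $\ell$ flips.
\end{lem}

\begin{proof}
To simulate a flip by $\rho=(i,\beta)$ in $x$, add $Y_\rho$ to $I_x$, remove $X_i^{x_i}$, add $X_i^{1-x_i}$, and remove $Y_\rho$.

Conversely, consider a $k$-TAR-sequence from $I_x$ to $I_y$. A member that meets no set $Y_\rho$ equals $I_z$ for some assignment $z$, and two consecutive members of this form are equal. Consider a maximal segment of the other members, preceded by $I_z$ and followed by $I_{z'}$. Since consecutive sets are nested, all members of the segment meet the same set $Y_\rho$, say with $\rho=(i,\beta)$, and no other. The first member contains $I_z$ and the last contains $I_{z'}$. So $z$ and $z'$ agree with $\beta$, and in particular $z_j=z'_j$ for $j<i$.

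For $j>i$, an independent set that misses $X_j^0\cup X_j^1$ and meets $Y_\rho$ has size at most $k-j+i<k$. So every member of the segment meets $X_j^0\cup X_j^1$, necessarily always on the same side, and $z_j=z'_j$. Hence $z'=z$, or $z'$ is obtained from $z$ by applying $\rho$.
\end{proof}

\begin{thm}
\label{thm:P6}
For every $N\ge1$ there are a $P_6$-free graph $G$ on $n=3N(N+1)/2$ vertices and an integer $k$ such that $\TAR_k(G)$ has a component of diameter at least $2^N-1$.
\end{thm}

\begin{proof}
We use the rules of the Chinese rings puzzle. Bit $1$ can always be flipped, and bit $i\ge2$ can be flipped if bit $i-1$ is $1$ and all bits below $i-1$ are $0$. This is a prefix system, and its graph has $\sum_i3i=n$ vertices.

Let $e_N$ be the assignment in which only bit $N$ is $1$, and let $d_N$ be the least number of flips that transform the zero assignment into $e_N$. Then $d_1=1$. For $N\ge2$, the lower bits must be brought from zero to $e_{N-1}$ before the first flip of bit $N$, and from $e_{N-1}$ back to zero after its last flip. This also suffices, and the rules for the lower bits do not involve bit $N$. So $d_N=2d_{N-1}+1=2^N-1$. Now apply Lemmas~\ref{lem:free} and~\ref{lem:simulate}.
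\end{proof}

Adding the vertex of the rule for bit $1$ to the two end sets gives, by Lemma~\ref{lem:TJ}, a lower bound of the same order for token jumping. With Theorem~\ref{thm:main} we obtain:

\begin{corol}
Under TAR as well as TJ, the components of the solution graphs of $P_t$-free graphs have polynomially bounded diameter if and only if $t\le5$.
\end{corol}

\begin{thm}
\label{thm:P7}
TAR-Reachability and TJ-Reachability are PSPACE-complete for $P_7$-free graphs.
\end{thm}

\begin{proof}
Both problems are in PSPACE~\cite{IDH11}. We reduce from deciding whether a formula $Q_1z_1\cdots Q_rz_r\,\varphi$ is true, where $r\ge1$, each $Q_i$ is a quantifier, and $\varphi$ is in disjunctive normal form. This problem is PSPACE-complete, as its complement is the version for conjunctive normal form~\cite{SM73}. We may assume that every term of $\varphi$ is satisfiable. For $0\le i\le r$, let $\Phi_i(z_1,\ldots,z_i)$ denote $Q_{i+1}z_{i+1}\cdots Q_rz_r\,\varphi$. As in the quantifier gadgets of Hearn and Demaine~\cite{HD05}, an extra bit remembers that the first branch of a universal quantifier has been verified.

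The system has $N=3r+1$ bits. From highest to lowest, they are
\[
g_0,\quad f_1,z_1,g_1,\quad f_2,z_2,g_2,\quad\ldots,\quad f_r,z_r,g_r .
\]
The rules are listed below. In each rule, all bits that are lower than the flipped bit and are not mentioned must be $0$.
\begin{itemize}
\item For every $i$, bit $z_i$ may be flipped.
\item For every term of $\varphi$, bit $g_r$ may be flipped if the bits $z_1,\ldots,z_r$ satisfy this term.
\item If $Q_i=\exists$, then for each $c\in\{0,1\}$, bit $g_{i-1}$ may be flipped if $z_i=c$ and $g_i=1$.
\item If $Q_i=\forall$, then $f_i$ may be flipped if $z_i=0$ and $g_i=1$, and $g_{i-1}$ may be flipped if $f_i=z_i=g_i=1$.
\end{itemize}
Let $e$ be the assignment in which only $g_0$ is $1$. We show that $e$ can be reached from the zero assignment if and only if $\Phi_0$ is true.

Every reachable assignment satisfies two invariants: if $g_i=1$ then $\Phi_i(z_1,\ldots,z_i)$ is true, and if $f_i=1$ then $\Phi_i(z_1,\ldots,z_{i-1},0)$ is true. The rules for the bits $g_i$ and $f_i$ preserve them by the meaning of the quantifiers. A flip of $z_j$ requires that $g_i=0$ for $i\ge j$ and $f_i=0$ for $i>j$, and the remaining invariants do not involve $z_j$. So if $e$ is reachable, then $\Phi_0$ is true.

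For the converse we prove the following by downward induction on $i$. Suppose that $\Phi_i$ is true for the current values of $z_1,\ldots,z_i$, and all bits below $g_i$ are $0$. Then $g_i$ can be flipped by a sequence that flips no higher bit and returns all lower bits to $0$. For $i=r$, use the rule of a satisfied term. Now assume the statement for $i$, and let $\Phi_{i-1}$ be true with all bits below $g_{i-1}$ equal to $0$.
\begin{itemize}
\item If $Q_i=\exists$, give $z_i$ a value that makes $\Phi_i$ true, and set $g_i=1$ by induction.
\item If $Q_i=\forall$, set $g_i=1$ by induction, set $f_i=1$, and reset $g_i=0$ by induction. Then set $z_i=1$, and set $g_i=1$ by induction.
\end{itemize}
In both cases $g_{i-1}$ can now be flipped. Afterwards we undo the preceding flips in reverse order, which is possible because their rules do not involve $g_{i-1}$. This completes the induction, and the case $i=0$ shows that $e$ is reachable if $\Phi_0$ is true.

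The graph of the system has polynomial size, so Lemmas~\ref{lem:free} and~\ref{lem:simulate} prove hardness under TAR. The rule for $z_r$ applies both to the zero assignment and to $e$. Adding a vertex of this rule to the two corresponding independent sets gives an equivalent instance with sets of size $k+1$. Hardness under TJ now follows from Lemma~\ref{lem:TJ}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The polynomial time algorithm and the polynomial diameter bound for cographs both extend to $P_5$-free graphs. The diameter bound extends no further along the classes of $P_t$-free graphs, and unless $\mathrm{P}=\mathrm{PSPACE}$, the algorithm does not extend to $t\ge7$.

This falls one case short of a full complexity dichotomy: we could not determine the complexity of TAR-Reachability for $P_6$-free graphs. Maximum weight independent sets can be computed in polynomial time in these graphs~\cite{GKPP22}, so that subroutine is available. What fails is Lemma~\ref{lem:complete}, since a vertex of the separator may distinguish between configurations on both sides at once. By Theorem~\ref{thm:P6}, a polynomial time algorithm would have to decide reachability without writing down a sequence.

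Two further questions concern $P_5$-free graphs. We have not shown that the bound $O(n^4)$ is tight; what is the largest possible diameter of a component? And can it be decided in polynomial time whether $\TAR_k(G)$ is connected, as it can for cographs~\cite{BB14}?

\end{document}
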